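\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\bE{\mathbb{E}}
\newcommand\cP{\mathcal{P}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cK{\mathcal{K}}
\newcommand\cW{\mathcal{W}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fq{\mathfrak{q}}
\newcommand\se{\mathsf{e}}
\newcommand\ep{\varepsilon}
\newcommand\vt{\vartheta}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title[The critical order for quasilinear diffusion-wave systems]
{The critical order $4/3$ for quasilinear diffusion-wave systems with time-fractional derivatives}
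\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the orders $\alpha\in(1,2)$ for which the system
$$
\partial_t^\alpha u=\big(\nabla W(u_x)\big)_x+f,\qquad t>0,\ x\in\R,\quad u\in\R^m,
$$
has a global smooth solution for every $m$, every smooth uniformly convex $W$ with bounded Hessian, and every smooth compactly supported $f$. These are exactly the orders $\alpha\le 4/3$. For each $\alpha>4/3$ we construct $m$, $W$ and $f$ such that the solution with zero initial data develops a point singularity in finite time. Thus the exponent in Gripenberg's global existence theorem of 1993 is optimal for systems. The singular solution is discretely self-similar, and $W$ is constructed together with it.
\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha\in(1,2)$, and let $W$ be a smooth uniformly convex function on $\R^m$. The system
\begin{equation}\label{main}
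\partial_t^\alpha u=\big(\nabla W(u_x)\big)_x+f,\quad t>0,\ x\in\R\,;\qquad u(0,\cdot)=\partial_tu(0,\cdot)=0,
\end{equation}
where $\partial_t^\alpha$ is the Caputo derivative, models plane waves in a nonlinear viscoelastic medium with relaxation function $t^{\alpha-2}/\Gamma(\alpha-1)$ (see e.g. \cite{RHN}). For $\alpha=1$ it is a parabolic system in one space variable, and its solutions stay smooth. For $\alpha=2$ it is hyperbolic, and shocks form. For every order in between, the linearized system has maximal regularity, as the heat equation does. The basic nonlinear question is whether this smoothing prevents singularities when the data are large.

In this article we show that the answer changes at
$$
\alpha=4/3 .
$$
If $\alpha\le4/3$, then \eqref{main} always has a global smooth solution. If $\alpha>4/3$, then there are $m$, $W$ and $f\in C_c^\infty$ such that the solution is smooth for $t<1$ and $u_x$ stays bounded, but
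$$
\sup_x|u_{xx}(t,x)|\asymp(1-t)^{-\alpha/2}\qquad\text{as } t\uparrow1 .
$$
The precise statement is Theorem \ref{thm}.

We describe the closely related works. The $L_q(L_p)$-theory of the linear equation goes back to \cite{CP}, where it was used for a nonlinear global existence problem. The full range $\alpha\in(0,2)$, $p,q>1$ is covered in \cite{KKL}, Muckenhoupt weights are included in \cite{HKP}, and weighted estimates with variable coefficients are proved in \cite{DL,Park}. Estimates of this kind apply to \eqref{main} as long as $u_x$ has a modulus of continuity. For $m=1$, Gripenberg \cite{G93} obtained global strong solutions for large data when $\alpha<4/3$, that is, when the relaxation function is more singular than $t^{-2/3}$. Engler \cite{E96} reached the same exponent for a related class of equations. Beyond this exponent there are weaker conclusions: solutions with integrable second derivatives for $\alpha\le3/2$ \cite{G94a,E95}, and bounded weak solutions when $W''$ has only one local minimum \cite{G94b}. Global smoothness for all $\alpha<2$ is proved in \cite{BC} under a restriction on the oscillation of $W''$. In the opposite direction, singularities do form when the relaxation function is smooth \cite{Daf}, but then the equation is hyperbolic.

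Our main contribution is the singular solution. It shows that for systems the restriction in \cite{G93} belongs to the problem and not to the method. To our knowledge, no singularity formation for \eqref{main} with a uniformly convex $W$ was known for any $\alpha<2$. The positive half of the theorem is essentially Gripenberg's. We include a short proof because we need it for systems and at the endpoint.

We first construct the solution and then find a nonlinearity for it. This strategy was used for elliptic systems by Ne\v cas \cite{Nec}, \v Sver\'ak and Yan \cite{SY}, and Mooney and Savin \cite{MS}. From Tao's work on semilinear wave systems \cite{Tao} we take the use of discretely self-similar solutions with many components, described through their inner products. The difficulty here is that the strain $v=u_x$ and the stress $w$ are tied by the nonlocal relation $w_{xx}=\partial_t^\alpha v$, while the convexity of $W$ imposes an inequality between every two points of space-time. We show that this inequality can be transported in $x$ by very stiff components and decoupled in $x$ by rapidly oscillating ones. What remains is a problem for a fractional ordinary differential equation, and there the exponent appears. An impact of duration $\lambda$ at unit speed stores the energy $\lambda^{2-\alpha}$. A copy of the solution on the time scale $\lambda$ has length $\lambda^{\alpha/2}$ and needs the energy $\lambda^{\alpha/2}$. For small $\lambda$ the first quantity dominates the second exactly when $\alpha>4/3$.

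We point out that the number $m$ given by the proof is large and not explicit. Our example does not decide whether the scalar equation can develop singularities.

The article is arranged as follows. Section 2 contains the definitions and the main result. In Section 3 we reduce the construction to an inequality. Sections 4 and 5 treat the stiff and the oscillating components. Theorem \ref{thm} is proved in Section 6.

We close the introduction with some notation. We identify $\C^n$ with $\R^{2n}$ and write $a\cdot b=\Re\sum a_i\bar b_i$. The letters $N$ and $c$ denote large and small positive constants which may change from line to line, and $a\asymp b$ means $cb\le a\le Nb$. We put $a\wedge b=\min(a,b)$. The phrase ``for $s\ll0$'' means for all sufficiently negative $s$.

\section{Main result}

Fractional integrals are taken from $-\infty$. For $\gamma>0$ we set
$$
I^\gamma\varphi(t)=\frac1{\Gamma(\gamma)}\int_{-\infty}^t(t-s)^{\gamma-1}\varphi(s)\,ds,\qquad
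\partial^\gamma\varphi=I^{n-\gamma}\varphi^{(n)}\quad(n-1<\gamma<n).
$$
For smooth functions vanishing on $(-\infty,0]$, $\partial^\gamma$ is the Caputo derivative. We have $\partial^\gamma e^{zt}=z^\gamma e^{zt}$ if $\Re z>0$, and
\begin{equation}\label{power}
\partial^\gamma|t|^\mu=\frac{\Gamma(\gamma-\mu)}{\Gamma(-\mu)}|t|^{\mu-\gamma},\qquad t<0,\quad \Re\mu<\gamma .
\end{equation}
If $a$ and $\varphi$ are smooth and $\varphi=0$ on $(-\infty,t_0]$, then the Volterra equation $y+I^\alpha(ay)=\varphi$ has a unique solution vanishing on $(-\infty,t_0]$, and this solution is smooth.

Throughout the article $\beta:=\alpha/2$. Let $\mathsf S$ be a positive stable random variable with $\bE e^{-\lambda\mathsf S}=e^{-\lambda^\beta}$. Its moments are
\begin{equation}\label{moment}
\bE\,\mathsf S^{\mu}=\Gamma(1-\mu/\beta)/\Gamma(1-\mu),\qquad\Re\mu<\beta .
\end{equation}
The operators $\cP_X\varphi(t):=\bE\varphi(t-X^{1/\beta}\mathsf S)$, $X\ge0$, form a semigroup with generator $-\partial^\beta$.

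\begin{definition}
For $\nu\in(0,1)$ we write $W\in\cW(m,\nu)$ if $W\in C^\infty(\R^m)$ and $\nu I\le \nabla^2W\le\nu^{-1}I$. Let $T\in(0,\infty]$. A \emph{smooth solution} of \eqref{main} on $[0,T)$ is a solution $u\in C^\infty((-\infty,T)\times\R;\R^m)$ which vanishes for $t\le0$ and belongs, with all its derivatives, to $L_2((0,T')\times\R)$ for every $T'<T$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm}
Let $\alpha\in(1,2)$. For $W\in\cW(m,\nu)$, smooth solutions of \eqref{main} are unique, and the following assertions hold.

(i) If $\alpha>4/3$, then there exist $m$, $\nu$, $W\in\cW(m,\nu)$ and $f\in C_c^\infty((0,\infty)\times\R;\R^m)$ such that \eqref{main} has a smooth solution $u$ on $[0,1)$ which cannot be continued. More precisely, $u$ extends smoothly to $([0,1]\times\R)\setminus\{(1,0)\}$, $u_x$ is bounded but has no limit at $(1,0)$, and
\begin{equation}\label{rate}
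\|u_{xx}(t,\cdot)\|_{L_\infty}\asymp(1-t)^{-\alpha/2}\quad\text{as }t\uparrow1 .
\end{equation}
Moreover, $u_{xx}\notin L_q((0,1);L_p(\R))$ whenever $\frac2{\alpha q}+\frac1p\le1$.

(ii) For every $\nu$ there is $\ep=\ep(\nu)>0$ such that, if $\alpha\le4/3+\ep$, then \eqref{main} has a smooth solution on $[0,\infty)$ for all $m$, all $W\in\cW(m,\nu)$ and all $f\in C_c^\infty((0,\infty)\times\R;\R^m)$.
\end{theorem}

\begin{remark}
In (i), all derivatives of $W$ of order at least two are bounded. The force $f$ only starts the motion: $u$ is a cut-off of a solution of the system with $f=0$ which is smooth on $(-\infty,1)\times\R$. By (ii), the constant $\nu$ in (i) must tend to zero as $\alpha\downarrow4/3$.
\end{remark}

\section{Self-similar solutions and convexity}

We move the singular point to the origin. Put
$$
\Omega=\big((-\infty,0]\times\R\big)\setminus\{(0,0)\},\qquad\Theta_y(t,x)=(e^{y/\beta}t,e^yx),\qquad Z=\beta^{-1}t\partial_t+x\partial_x .
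$$
For $t<0$ we also use the coordinates
$$
\eta=\beta\log|t|,\qquad\xi=x/|t|^\beta,
$$
in which $Z=\partial_\eta$. Let $L\ge4$, to be chosen in Lemma \ref{ode}, and let $\Lambda=\frac{2\pi}L\mathbb Z\setminus\{0\}$. The quotient $\Sigma=\Omega/\Theta_L$ is a compact cylinder, whose two boundary circles are $\{t=0\}=\{\xi=\pm\infty\}$. We fix a Riemannian distance $d=d(P,P')$ on $\Sigma$. Coordinates of the point $P'$ carry a prime. A function $\varphi$ on $\Omega$ has \emph{frequency} $k$ if $\varphi\circ\Theta_y=e^{iky}\varphi$ for all $y$.

\begin{definition}
A \emph{pair} of frequency $k\in\Lambda$ consists of $v,w\in C^\infty(\Omega;\C)$ of frequency $k$ such that
$$
u_x=v,\qquad\partial_t^\alpha u=w_x
$$
for some $u\in C^\infty(\Omega;\C)$ with $u\circ\Theta_y=e^{(1+ik)y}u$. A \emph{family} is a finite list of pairs, regarded as two maps $v,w:\Sigma\to\C^n$. Its \emph{kernel} is $G(P,P')=v(P')\cdot w(P)$.
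\end{definition}

By homogeneity $|u_{tt}|\le N(|t|^\beta+|x|)^{1-2/\beta}$, so $\partial^\alpha_tu$ is well defined. Kernels add when families are joined. To take a family \emph{with weight} $\mu\ge0$ means to multiply $v$ and $w$ by $\sqrt\mu$.

Let $G$ be a smooth real function on $\Sigma\times\Sigma$ which is invariant under the simultaneous action of $\Theta_y$, and let $\theta=d_PG|_{P'=P}$. For a family, $\theta=v\cdot dw$. The function
$$
J:=\theta(Z)
$$
depends only on $\xi$. We consider only kernels with $J\in C_c^\infty(\R)$. Then $\theta-J\,d\eta$ is a smooth invariant form which annihilates $Z$. It therefore comes from the orbit space, which is an interval, and
$$
\theta-J\,d\eta=d\Phi
$$
for an invariant $\Phi\in C^\infty(\Sigma)$ with $\Phi=0$ on $\{\xi=0\}$. For a family, $\Phi_x=v\cdot w_x$.

We fix real $L$-periodic trigonometric polynomials $\fp,\fq$ such that, for $|\vt|\le L/2$,
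\begin{equation}\label{pq}
|\fp|\le2,\qquad|\fp(\vt)-\vt|\le\vt^2\ \text{ if }|\vt|\le1,\qquad\tfrac12(\vt^2\wedge1)\le\fq(\vt)\le2(\vt^2\wedge1).
\end{equation}
They are obtained by approximating smooth functions in $C^2$. Note that $\fp^2\le8\fq$. Define
\begin{align*}
B(P,P')&=\Phi(P)-\Phi(P')-G(P,P')+G(P',P'),\\
\Delta(P,P')&=B(P,P')+J(\xi')\fp(\eta-\eta').
\end{align*}
Relations involving $\eta-\eta'$ are understood for $t,t'<0$. The objects $J,\Phi,B,\Delta$ are linear in $G$. The function $\Delta$ is bounded, it is smooth near the diagonal, and both $\Delta$ and $d_P\Delta$ vanish on the diagonal. By Taylor's formula,
\begin{equation}\label{taylor}
|\Delta|\le Nd^2,
\end{equation}
where $N$ is controlled by $\sup|\Delta|$ and by the second derivatives in $P$ on a fixed neighborhood of the diagonal.

\begin{proposition}\label{extension}
Suppose that a family $v,w:\Sigma\to\R^m$ satisfies
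\begin{equation}\label{goal}
J=0,\qquad B\ge cd^2 .
\end{equation}
Then $w=\nabla W(v)$ for some $\nu$ and some $W\in\cW(m,\nu)$ whose derivatives of order at least two are bounded.
\end{proposition}

\begin{proof}
Adding $B(P,P')$ and $B(P',P)$ gives $(v(P)-v(P'))\cdot(w(P)-w(P'))\ge2cd^2$. Hence $v$ embeds $\Sigma$ onto a compact surface $M$. Regard $F=v\cdot w-\Phi$ and $w$ as functions on $M$. Then $dF=w\cdot dv$ and
\begin{equation}\label{breg}
F(P')-F(P)-w(P)\cdot(v(P')-v(P))=B(P,P').
\end{equation}
Extend $M$, $F$ and the normal part $w^\perp$ of $w$ smoothly a little beyond $\partial M$. In a tubular neighborhood write $z=z_0+n$, with $z_0$ on the surface and $n$ normal to it, and put
$$
W_1(z)=F(z_0)+w^\perp(z_0)\cdot n+N|n|^2 .
$$
Then $\nabla W_1=w$ on $M$. On tangent vectors the Hessian of $W_1$ equals $dv\cdot dw$, which is positive definite. So $\nabla^2W_1>0$ on $M$ if $N$ is large. Using this for nearby points and \eqref{breg} for the others, we find a compact neighborhood $U$ of $M$ and $c_0>0$ such that
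$$
W_1(z)\ge W_1(z')+\nabla W_1(z')\cdot(z-z')+c_0|z-z'|^2,\qquad z,z'\in U.
$$
For $z\in\R^m$ let $W_2(z)$ be the maximum of the right-hand side over $z'\in U$. Then $W_2=W_1$ on $U$, and $W_2-c_0|z|^2$ is convex and globally Lipschitz. Take $\chi\in C_c^\infty(\operatorname{int}U)$ equal to $1$ near $M$, and let $W_2^{(\ep)}$ be a mollification of $W_2$. For small $\ep$, the function $W=\chi W_1+(1-\chi)W_2^{(\ep)}$ has the required properties (this last step is the gluing of \cite{Gho}). The proposition is proved.
\end{proof}

In the next two sections we construct a family satisfying \eqref{goal}.

\section{Stiff components}

In this section $\alpha\in(1,2)$ is arbitrary. We study pairs which obey a linear stress-strain law with a source $\se$,
\begin{equation}\label{law}
v=R^{-2}w+\se .
\end{equation}
For such a pair,
\begin{equation}\label{split}
B(P,P')=\frac{|w(P)-w(P')|^2}{2R^2}+B_\se(P,P'),\qquad J=J_\se,
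\end{equation}
where $B_\se$ and $J_\se$ are formed with the kernel $\se(P')\cdot w(P)$.

\begin{lemma}\label{linear}
Let $k\in\Lambda$, $R>0$, and let $\se\in C^\infty(\Omega;\C)$ have frequency $k$. There is a pair of frequency $k$, depending linearly on $\se$, which satisfies \eqref{law} and
$$
\|v\|_{C^4(\Sigma)}+\|w\|_{C^4(\Sigma)}\le N(R+R^{-1})^N\|\se\|_{C^N(\Sigma)},\qquad N=N(\alpha,L).
$$
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(\Omega)$ with $\int\chi\circ\Theta_{-y}\,dy=1$, and extend $\se_1=\chi\se$ to $C_c^\infty(\R^2)$ by a linear extension operator. Let $u_1$ be the solution of $\partial_t^\alpha u_1=R^2(\partial_xu_1-\se_1)_x$ which vanishes for $t\ll0$. It is given by the Laplace--Fourier multiplier $-iR^2\omega/(\lambda^\alpha+R^2\omega^2)$, and $|\lambda^\alpha+R^2\omega^2|\asymp|\lambda|^\alpha+R^2\omega^2$ for $\Re\lambda\ge1$. Hence $e^{-t}u_1$ is a Schwartz function, and each of its seminorms has a bound of the stated form. Put $v_1=\partial_xu_1$, $w_1=R^2(v_1-\se_1)$, and
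$$
u_0=\frac{(Z-1)Zu_1}{ik(1+ik)},\qquad(v_0,w_0,\se_0)=\frac{Z(Z+1)(v_1,w_1,\se_1)}{ik(1+ik)} .
$$
By scale invariance, $\partial_xu_0=v_0=R^{-2}w_0+\se_0$ and $\partial_t^\alpha u_0=\partial_xw_0$. Moreover $v_0$ and $w_0$ vanish at the origin, and $u_0=O(|t|+x^2)$. Therefore the integrals
\begin{equation}\label{average}
u=\int_\R e^{(1+ik)y}u_0\circ\Theta_{-y}\,dy,\qquad(v,w)=\int_\R e^{iky}(v_0,w_0)\circ\Theta_{-y}\,dy
\end{equation}
converge absolutely on $\Omega$ with all derivatives. By homogeneity and Fubini's theorem, $\partial_t^\alpha u=w_x$. Two integrations by parts in $y$ give $\int e^{iky}\se_0\circ\Theta_{-y}\,dy=\se$. The lemma is proved.
\end{proof}

If $R$ is large, then the stress is almost independent of $x$, as in a rigid rod. Let
$$
\gamma_k=-\frac{\Gamma(-i\beta k)}{2\Gamma(-\beta-i\beta k)}\neq0 .
$$
Since $\gamma_k\sim-\frac12(-i\beta k)^\beta$, this number is not real for large $k$.

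\begin{lemma}\label{rod}
Fix $k\in\Lambda$ and $\Xi>0$, and put $I=[-\Xi-1,\Xi+1]$. Let $F$ be smooth with support in $[-\Xi,\Xi]$, let $(v,w)$ be the pair given by Lemma \ref{linear} for $\se=e^{ik\eta}F(\xi)$, and write $w=e^{ik\eta}(S_RF)(\xi)$. For large $R$,
\begin{align}
\sup_\Sigma\Big|w-R\gamma_k\Big(\int F\Big)\cP_{|x|/R}\,e^{ik\eta}\Big|&\le N\log R\,\|F\|_{C^5},\label{rod1}\\
\Big\|S_RF-R\gamma_k\int F\Big\|_{C^5(I)}&\le N\log R\,\|F\|_{C^5},\label{rod2}\\
\sup_I|(S_RF)^{(n)}|\le N\sup|F^{(n)}|&+N_{n,R}\|F\|_{C^{n-1}},\qquad n\ge6,\label{rod3}
\end{align}
where $N$ is independent of $R$ and $n$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} The function $\se_0$ in the preceding proof is independent of $R$ and has compact support in $\{t<0\}$. Solving $\partial_x^2w_0=\partial_t^\alpha(R^{-2}w_0+\se_0)$ by the Laplace transform, we get
\begin{equation}\label{green}
w_0(\cdot,x)=-\frac R2\int\cP_{|x-x'|/R}\,\partial^\beta\se_0(\cdot,x')\,dx' .
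\end{equation}
Let $A_0=\partial^\beta\int\se_0\,dx$ and $r_0=w_0+\frac R2\cP_{|x|/R}A_0$. Since $\partial_X\cP_X=-\partial^\beta\cP_X$ and $\cP_Xe^t=e^{t-X}$,
$$
|r_0|+|\nabla r_0|\le Ne^{t-|x|/R}\|F\|_{C^5},\qquad t\le0 .
$$
As $w_0(0,0)=0$ for every $R$, it follows that $A_0(0)=0$ and $r_0(0,0)=0$. Therefore $\int|r_0\circ\Theta_{-y}|\,dy\le N\log R\,\|F\|_{C^5}$. The function $A(t)=\int e^{iky}A_0(e^{-y/\beta}t)\,dy$ is homogeneous of degree $i\beta k$, and
$$
A'=\partial^\beta\partial_t\int\se\,dx=\Big(\int F\Big)\partial^\beta\partial_t|t|^{\beta+i\beta k}.
$$
By \eqref{power}, $A=-2\gamma_k(\int F)e^{ik\eta}$. Now \eqref{average} gives \eqref{rod1}.

\textbf{Step 2.} Write $v=e^{ik\eta}V(\xi)$, and let $\Psi''=V$, $\Psi(0)=\Psi'(0)=0$. The function $\psi=|t|^\alpha e^{ik\eta}\Psi(\xi)$ satisfies $\psi_{xx}=v$ and
$$
\psi_{tt}=|t|^{\alpha-2}e^{ik\eta}\Psi_2(\xi),\qquad\Psi_2=\beta^2\xi^2V+c_1\xi\Psi'+c_2\Psi,
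$$
with complex constants $c_1,c_2$. Since $w-\partial_t^\alpha\psi$ is affine in $x$, the function $S_RF-\cK V$ is affine, where
$$
\cK V(\xi)=\frac1{\Gamma(2-\alpha)}\int_1^\infty(\tau-1)^{1-\alpha}\tau^{\alpha-2+i\beta k}\Psi_2(\xi\tau^{-\beta})\,d\tau .
$$
Because $\Psi_2=O(\xi^2)$, the operator $\cK$ is bounded on $C^n(I)$ for each $n\ge0$, and the coefficient of $\sup|V^{(n)}|$ in the bound for $(\cK V)^{(n)}$ does not depend on $n$. Put $Y=S_RF-R\gamma_k\int F$. Then
$$
Y-\cK\Big(R^{-2}Y+R^{-1}\gamma_k\int F+F\Big)
$$
is affine. By \eqref{rod1}, both $Y$ and this affine function are bounded on $I$ by $N\log R\,\|F\|_{C^5}$. Absorbing $R^{-2}\cK Y$, we obtain \eqref{rod2}, and then \eqref{rod3} by induction. The lemma is proved.
\end{proof}

Stiff components can move the inequality for $B$ from one value of $\xi'$ to another at no cost. So it is enough to verify that inequality on average.

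\begin{proposition}\label{transport}
Let $\Xi,c>0$. There is a nonempty open interval $I_0$ with endpoint $0$ which has the following property. Suppose that a family satisfies
\begin{equation}\label{relaxed}
\Delta(P,P')\ge\zeta(\xi')\fq(\eta-\eta')+cd^2,
\end{equation}
where $J,\zeta\in C_c^\infty((-\Xi,\Xi))$, $\int\zeta\ge0$ and $\int J\in I_0$. Then it is contained in a family satisfying \eqref{goal}.
\end{proposition}

\begin{proof}
Fix $0\le\zeta_0\in C_c^\infty((-\Xi,\Xi))$ with $\int\zeta_0=1$. Decreasing $\zeta$, we may assume $\int\zeta=0$.

\textbf{Step 1.} Fix $k\in\Lambda$ such that $\gamma=\gamma_k$ is not real, and let $J_0=-k(\Im\gamma)\zeta_0$. Let $X$ be the space of real $C^5$ functions with support in $[-\Xi,\Xi]$. We claim that there are $\ep_0,N_0>0$ such that each smooth $j\in X$ with $\|j-J_0\|_X\le\ep_0$ is the function $J$ of a pair with $\Delta\ge-N_0d^2$.

For $h\in X$, take $F=R^{-1/2}(\zeta_0+i\gamma h)$ in Lemma \ref{rod}. The corresponding $J$ is $\cJ_R(h)=-k\Im(\bar F\,S_RF)$. By \eqref{rod2}, as $R\to\infty$ the quadratic maps $\cJ_R:X\to X$ converge, uniformly on bounded sets, to
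$$
\cJ(h)=-k\Im\Big[\gamma\Big(1+i\gamma\int h\Big)(\zeta_0-i\bar\gamma h)\Big].
$$
We have $\cJ(0)=J_0$ and $\cJ'(0)h=k|\gamma|^2h-k\Re(\gamma^2)\zeta_0\int h$. This operator is invertible because $\Re(\gamma^2)\ne|\gamma|^2$. Hence, for a large fixed $R$ and small $\ep_0$, the map
$$
h\mapsto h-\cJ'(0)^{-1}(\cJ_R(h)-j)
$$
is a contraction of a small ball in $X$. On that ball $R^{-1/2}S_RF$ is close to $\gamma$. So by \eqref{rod3} the iterates $h_l$ starting from $0$ satisfy
$$
\sup|h_{l+1}^{(n)}|\le\tfrac12\sup|h_l^{(n)}|+N(n,j,\|h_l\|_{C^{n-1}}),\qquad n\ge6 .
$$
Thus they are bounded in every $C^n$, and the fixed point is smooth. The lower bound for $\Delta$ follows from \eqref{split}, \eqref{rod1}, \eqref{rod2} and \eqref{taylor}. This proves the claim.

We put $I_0=\{-\delta\int J_0:0<\delta<\delta_0\}$, where $\delta_0$ is small. For the given family, let $\int J=-\delta\int J_0$ and $J^*=-\delta J_0$.

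\textbf{Step 2.} Write \eqref{relaxed} as $B\ge b(\eta-\eta',\xi')+cd^2$, where $b(\vt,\xi)=-J(\xi)\fp(\vt)+\zeta(\xi)\fq(\vt)$. The function $b^*=b+J^*\fp$ is a finite sum
$$
b^*(\vt,\xi)=b_0(\xi)+\sum_{k>0}\Re\big(b_k(\xi)e^{ik\vt}\big),\qquad\int b_k\,d\xi=0 .
$$
For each $k$ in the sum, add to the family the pair of Lemma \ref{rod} with
$$
F_k=R^{-1/4}\big(\bar b_k+R^{-1/2}\zeta_0/\gamma_k\big),\qquad\text{so that}\quad R\gamma_k\int F_k=R^{1/4}.
$$
Let $G_\se=\sum\se_k(P')\cdot w_k(P)$. By \eqref{rod1}, as $R\to\infty$,
\begin{equation}\label{Ge}
G_\se(P,P')=\cP_{|x|/R}\big[b^*(\eta-\eta',\xi')\big]-b_0(\xi')+o(1)
\end{equation}
uniformly, where $\cP$ acts in $t$. By \eqref{rod2}, $G_\se\to b^*(\eta-\eta',\xi')-b_0(\xi')$ in $C^5$ on $\{|\xi|\le\Xi+1\}$. Hence $\Phi_\se\to0$ in $C^2(\Sigma)$ and $J_\se\to J^*-J$ in $X$. We mark the enlarged family by the index $1$. Then $J_1\to J^*$ in $X$. We show that $\Delta_1\ge cd^2/2$ for large $R$.

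Fix $\Xi_1>\Xi+1$. If $|\xi|\le\Xi_1$ or $|\xi'|\ge\Xi$, then \eqref{Ge} and Taylor's formula give
$$
B_\se+J_\se(\xi')\fp(\eta-\eta')=-\zeta(\xi')\fq(\eta-\eta')+o(1)d^2 .
$$
By \eqref{split} and \eqref{relaxed}, $\Delta_1\ge(c-o(1))d^2$.

Now let $|\xi|>\Xi_1$ and $|\xi'|<\Xi$. Then $d\ge d_0>0$, with $d_0$ independent of $\Xi_1$. A point $P_0$ with $t=0$ can be approached with any prescribed value of $\eta$ modulo $L$. Therefore $B(P_0,P')\ge\max_\vt b(\vt,\xi')+cd(P_0,P')^2$. By continuity, the same inequality holds at $P$ up to an error $\delta_0$ if $\Xi_1$ is large. Since $\cP$ is an average, \eqref{Ge} yields $B_\se\ge-\max_\vt b^*(\vt,\xi')-o(1)$. Consequently,
$$
\Delta_1\ge cd^2-\delta_0-4\sup|J^*|-o(1)\ge cd^2/2,
$$
provided that $\delta_0$ is small in terms of $c$, $d_0$ and $J_0$.

\textbf{Step 3.} For large $R$ we have $\|-J_1/\delta-J_0\|_X\le\ep_0$. Add, with weight $\delta$, the pair of Step 1 for $j=-J_1/\delta$. The resulting family has $J=0$ and $B=\Delta\ge(c/2-\delta_0N_0)d^2$. The proposition is proved.
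\end{proof}

The components of the next section are concentrated in $\{x>0\}$. The following lemma takes care of the rest of $\Sigma$.

\begin{lemma}\label{embed}
There is a family of pairs of the form \eqref{law}, with sources supported in $\{1<\xi<2\}$, such that $|w(P)-w(P')|\ge cd$ in a neighborhood of $\{x\le0\}$ in $\Sigma$.
\end{lemma}

\begin{proof}
Take $k=2\pi/L$ and $F\in C_c^\infty((1,2))$ with $\int F=1$ in Lemma \ref{rod}. By \eqref{green}, $w(\cdot,x)=\cP_{|x|/R}\,w(\cdot,0)$ for $x\le0$. By \eqref{rod2}, for large $R$ the function $w$ is, on $\{x\le0\}$, a nonzero multiple of
$$
\psi_R=\bE\big(|t|+|x/R|^{1/\beta}\mathsf S\big)^{i\beta k}.
$$
For $t<0$ we have $\psi_R=e^{ik\eta}\psi(|\xi|/R)$, where $\psi$ is smooth on $[0,\infty)$, $\psi(0)=1$, and $\psi'(0)\ne0$ by \eqref{power}. Letting $R\to\infty$, we see that the functions $\psi_R$ separate points and tangent vectors in $\{t<0,\,x\le0\}$, and that $|\psi_R|\to1$ there. For $t=0$,
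$$
\psi_R=|x/R|^{ik}\,\bE\mathsf S^{i\beta k},\qquad\partial_t\psi_R=-i\beta k|x/R|^{ik-1/\beta}\,\bE\mathsf S^{i\beta k-1}.
$$
Both moments are nonzero by \eqref{moment}, and $|\bE\mathsf S^{i\beta k}|<1$. So boundary points are separated from each other and from interior points. Since $\partial_x\psi_R$ and $\partial_t\psi_R$ contain different powers of $R$, no nonzero tangent vector at the boundary annihilates all $\psi_R$. By compactness, finitely many values of $R$ suffice. The lemma is proved.
\end{proof}

\section{Oscillating components}

In this section $\alpha>4/3$. The goal is the following proposition.

\begin{proposition}\label{supply}
There exist $L\ge4$, $c>0$, a function $\zeta\in C_c^\infty(\R)$ with $\int\zeta>0$, and two families satisfying \eqref{relaxed}, one with $\int J>0$ and one with $\int J<0$.
\end{proposition}

On $\{x>0\}$ we use the variable $s=t/x^{1/\beta}\in(-\infty,0]$ and the operator $D=\beta^{-1}s\partial_s$. Thus $\xi=|s|^{-\beta}$ and $d\xi=\beta|s|^{-1-\beta}ds$. Our pairs will be close to $v=kx^{ik}h(s)$, $w=k^{-1}x^{ik}g(s)$, where $k$ is large and $g=-\partial^\alpha h$. We begin with the construction of $h$.

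\begin{lemma}\label{ode}
There exist $L\ge4$, a number $z=\kappa+i$ with $\kappa>0$, a function $h\in C^\infty((-\infty,0];\R^3)$, and $\zeta\in C_c^\infty(\R)$ with $\int\zeta>0$ and $\zeta\le0$ on $(-\infty,1]$, such that for each choice of the sign $\pm$ there is $\varphi\in C^\infty((-\infty,0])$ with the following properties. Put
\begin{gather*}
g=-\partial^\alpha h,\qquad E=g\cdot h-\varphi,\qquad j=h\cdot Dg-D\varphi,\\
b(\vt,s)=-j(s)\fp(\vt)+\zeta(|s|^{-\beta})\fq(\vt).
\end{gather*}

(i) For $s\ll0$, $h=(e^{zs},0)\in\C\times\R$ and $\varphi=g\cdot h/2$. Near $s=0$, $j=0$ and $g_l=a_lh_l$ with constants $a_l>0$, $l=1,2,3$.

(ii) $\varphi>0$, $E>0$, $b\le E/2$, and $\pm\int j\,d\xi>0$.

(iii) For every $S$ there is $c_S>0$ such that, if $s,s'<0$ and $\max(s,s')\ge-S$, then
$$
\Delta_0(s,s'):=E(s')+\varphi(s)-g(s)\cdot h(s')-b\big(\beta\log(s/s'),s'\big)\ge c_S\big(|s-s'|^2\wedge1\big).
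$$
\end{lemma}

\begin{proof}
\textbf{Step 1.} (A growing oscillation.) Choose $\kappa>0$ so small that $A=-z^\alpha$ has positive real part, and fix $a>|A|^2/\Re A$. For small $\ep>0$, let $A(s)$ be a smooth function with values in the segment $[A,a]$, such that $A(s)=A$ for $s\le-2\ep$, and $A(s)=a$ if and only if $s\ge-\ep$. Let $h^0$ solve
$$
g^0:=-\partial^\alpha h^0=A(s)h^0,\qquad h^0=e^{zs}\ \text{ for }s\le-2\ep .
$$
Then $\|h^0-e^{zs}\|_{C^1([-2\ep,0])}=O(\ep^{\alpha-1})$. Fix $\ep<1/2$ such that $h^0$ has no zeros and $|h^0(s)-h^0(s')|\ge|s-s'|/2$ on $[-\ep,0]$. Put
$$
\varphi^0=\tfrac12g^0\cdot h^0\asymp e^{2\kappa s},\qquad B^0(s,s')=\varphi^0(s')+\varphi^0(s)-g^0(s)\cdot h^0(s').
$$
If $s'\ge-\ep$, then
$$
B^0(s,s')=\frac a2\Big|h^0(s')-\frac{A(s)}ah^0(s)\Big|^2+\frac12\Big(\Re A(s)-\frac{|A(s)|^2}a\Big)|h^0(s)|^2 .
$$
The last bracket is nonnegative, and it is positive for $s<-\ep$. Also $B^0(s,s')\to\varphi^0(s)$ as $s'\to-\infty$. Hence, for some $S_0\ge1$,
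\begin{equation}\label{B0}
B^0\ge c\big(|s-s'|^2\wedge1\big)\ \text{ if }s'\ge-\ep/2,\qquad B^0\ge c\ \text{ if }s\ge-\ep,\ s'\le-S_0 .
\end{equation}

\textbf{Step 2.} (An impact.) Let $\ell(s)$ be the average of
$$
2^{\alpha-1}(s+T)_+^{\alpha-1}-(s+2T)_+^{\alpha-1}
$$
over $T$, with a smooth density supported in $(S_0+1,S_0+2)$. Then $\ell$ is smooth, $\ell\le0$ on $(-\infty,0]$, $\ell<0$ on $[-S_0,0)$, and $\ell(0)=0<\ell'(0)$. Moreover, $\partial^\alpha\ell$ has compact support in $(-\infty,-S_0-1)$.

Let $\varrho$ be a smooth nondecreasing function which is $0$ on $(-\infty,-2]$ and a positive constant on $[-1,0]$. We take it so small that the solution of $h_*=s+3-I^\alpha(\varrho h_*)$ satisfies $h_*,h_*'\ge1/2$ on $[-2,0]$. For small $\lambda>0$ define $h^1$ by
$$
h^1=\ell(\cdot+3\lambda)-I^\alpha\sigma,\qquad\sigma(s)=\lambda^{-\alpha}\varrho(s/\lambda)h^1(s).
$$
Then $-\partial^\alpha h^1=r+\sigma$, where $r=-\partial^\alpha\ell(\cdot+3\lambda)$. As $\lambda\to0$, $\lambda^{-1}h^1(\lambda\,\cdot)\to\ell'(0)h_*$ in $C^1([-2,0])$. Thus $\sigma$ is nondecreasing,
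$$
h^1\asymp\lambda,\quad(h^1)'\asymp1\ \text{ on }[-2\lambda,0],\qquad\sigma\asymp\lambda^{1-\alpha},\quad\sigma'\asymp\lambda^{-\alpha}\ \text{ on }[-\lambda,0],
$$
and $h^1(s)\le h^1(-2\lambda)$ for $s\le-2\lambda$. Here and in the rest of the proof, the constants $c,N$ do not depend on $\lambda$ and $L$. Put $\varphi^1(s)=\int_{-\infty}^s\sigma'h^1$, so that $0\le\varphi^1\le\sigma h^1$, and
\begin{align*}
B^1(s,s')&:=\varphi^1(s)-\varphi^1(s')-(\sigma(s)-\sigma(s'))h^1(s')\\
&\phantom{:}=\int_{s'}^s\sigma'(\tau)\big(h^1(\tau)-h^1(s')\big)\,d\tau\ge0 .
\end{align*}
The last formula also shows that
\begin{align}
B^1&\ge c\lambda^{2-\alpha}\big(\lambda^{-2}|s-s'|^2\wedge1\big)&&\text{if $s$ or $s'$ lies in }[-3\lambda/4,-\lambda/4],\label{B1}\\
B^1&\ge c\lambda^{1-\alpha}&&\text{if }s\ge-\lambda/2,\ s'\in[-S_0,-\ep/2].\label{B1far}
\end{align}
Multiplying $\ell$ by a small constant multiplies $h^1$ and $r$ by that constant. So we may assume that $|rh^1|\le\varphi^0/4$ and that \eqref{B0} also holds for
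$$
B^\flat(s,s')=B^0(s,s')+(r(s')-r(s))h^1(s').
$$
Let $j^\flat=h^0\cdot Dg^0-D\varphi^0+h^1Dr$. Then $j^\flat=0$ on $[-\ep,0]$ and $|j^\flat|^2\le N\varphi^0$.

\textbf{Step 3.} Fix a nonzero $n\in C_c^\infty((-\frac23,-\frac13))$ with $n\ge0$, and $0\le\zeta_1\in C_c^\infty(\R)$ with $\zeta_1=1$ on $[0,(\ep/2)^{-\beta}]$. We define
\begin{gather*}
h=(h^0,h^1),\qquad\varphi=\varphi^0+\varphi^1+\varphi^2,\qquad\varphi^2(s)=\mp M\lambda^\beta n(s/\lambda),\\
\zeta(\xi)=c_1\lambda^{2-\alpha}n(s/\lambda)1_{\xi>0}-N_1\zeta_1(\xi).
\end{gather*}
The constants $M,c_1,N_1$ are chosen first, then $\lambda$, and then $L$. We have $j=j^\flat-D\varphi^2$, and (i) holds. Since $-\int D\varphi^2\,d\xi=\pm M\int n\,d\xi$, a large $M$ gives $\pm\int j\,d\xi>0$. Next,
\begin{equation}\label{critical}
\int\zeta\,d\xi=c_1\lambda^{2-3\alpha/2}\int n\,d\xi-N_1\int\zeta_1\,d\xi>0
\end{equation}
for small $\lambda$, because $\alpha>4/3$. For the same reason, $\lambda^\beta=o(\lambda^{2-\alpha})$.

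For small $\lambda$ we have $\varphi,E\ge\varphi^0/2$. If $s\ge-\ep/2$, then $b\le N\lambda^{2-\alpha}$. If $s\le-\ep/2$, then by $\fp^2\le8\fq$,
\begin{equation}\label{bsmall}
b=-j^\flat\fp-N_1\fq\le2|j^\flat|^2/N_1\le N\varphi^0/N_1 .
\end{equation}
So (ii) holds if $N_1$ is large.

\textbf{Step 4.} We prove (iii). Let $\vt=\beta\log(s/s')$. The terms of $\Delta_0$ which contain $n$ are
$$
\varphi^2(s)-\varphi^2(s')-D\varphi^2(s')\fp(\vt)-c_1\lambda^{2-\alpha}n(s'/\lambda)\fq(\vt).
$$
This expression vanishes unless $s$ or $s'$ lies in $[-2\lambda/3,-\lambda/3]$, and it is bounded by $N(M\lambda^\beta+c_1\lambda^{2-\alpha})(\lambda^{-2}|s-s'|^2\wedge1)$. By \eqref{B1}, for small $c_1$ and $\lambda$,
$$
\Delta_0\ge B^\flat+\tfrac12B^1+j^\flat(s')\fp(\vt)+N_1\zeta_1(\xi')\fq(\vt).
$$
If $s'\ge-\ep/2$, then (iii) follows from \eqref{B0}. Let $s'\le-\ep/2$. By Taylor's formula in $\vt$, we have $B^\flat+j^\flat\fp\ge-N(\vt^2\wedge1)$. Thus, if $N_1$ is large and $|\vt|\le L-1$, then $\Delta_0\ge\vt^2\wedge1$, which implies (iii).

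Finally let $|\vt|>L-1$. By \eqref{bsmall}, it suffices to show that
$$
B^\flat+\tfrac12B^1\ge c\big(\varphi^0(s)+\varphi^0(s')\big).
$$
If $s\ge-\lambda/2$, this follows from \eqref{B0} and \eqref{B1far}. Otherwise $s,s'\le-\lambda/2$, so $|s-s'|$ is as large as we wish when $L$ is large. Then $r(s)h^1(s')=0$ and $|g^0(s)||h^0(s')|\le Ne^{-\kappa|s-s'|}(\varphi^0(s)+\varphi^0(s'))$, and the bound follows again. The lemma is proved.
\end{proof}

From now on $L$ and $z$ are fixed. A smooth function on $(-\infty,0]$ has an \emph{exponential tail} if, for $s\ll0$, it is a combination of $e^{zs}$ and $e^{\bar zs}$ with polynomial coefficients. Such a function $h$ is a \emph{profile} if, near $s=0$, either $h=0$ or $-\partial^\alpha h=ah$ with a constant $a>0$.

\begin{lemma}\label{wkb}
Let $h$ be a profile and $g=-\partial^\alpha h$. For each $k\in\Lambda$ there is a pair of frequency $k$ such that, in $C^4(\Sigma)$,
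$$
v=kx^{ik}h_k(s)1_{x>0}+O(|k|^{-10}),\qquad w=k^{-1}x^{ik}g_k(s)1_{x>0}+O(|k|^{-10}).
$$
Here $h_k$ and $g_k$ are polynomials in $1/k$, with constant terms $h$ and $g$, whose coefficients have exponential tails. For $s\ll0$ we have $g_k=g$ and $h_k=T_kh$, where
$$
T_k=1-\frac ik(3-2D)-\frac1{k^2}(2-D)(1-D).
$$
Outside a bounded interval of $\xi$ independent of $k$, either $v=0$ or $v=k^2w/a$.
\end{lemma}

\begin{proof}
If $H$ has an exponential tail, then $\psi=-k^{-1}x^{2+ik}H(s)1_{x>0}$ is smooth on $\Omega$. With $u=\psi_x$ we obtain the pair
$$
v=\psi_{xx}=kx^{ik}T_kH\,1_{x>0},\qquad w=\partial_t^\alpha\psi=-k^{-1}x^{ik}\partial^\alpha H\,1_{x>0}.
$$
If $h=0$ near $0$, we take $H=h$.

Otherwise, let $g=ah$ on $[-3s_0,0]$, and write $T_k=1+k^{-1}T'+k^{-2}T''$. Take a smooth $\chi$ with $\chi=0$ for $s\le-3s_0$ and $\chi=1$ for $s\ge-2s_0$. Put $H_{-1}=0$, $H_0=h$, and solve
$$
(\partial^\alpha+a)H_l=-a\chi\,(T'H_{l-1}+T''H_{l-2}),\qquad H_l=0\ \text{ for }s\le-3s_0 .
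$$
For $H=\sum_{l=0}^nk^{-l}H_l$ we have $\partial^\alpha H+aT_kH=O(|k|^{-n-1})$ on $[-2s_0,0]$, with all derivatives. Let $\tilde\chi(s)$ be a smooth function which is $0$ for $s\le-2s_0$ and $1$ for $s\ge-s_0$. Subtract from $(v,w)$ the pair of Lemma \ref{linear} with $R^2=a/k^2$ and $\se=\tilde\chi(s)(v-k^2w/a)$. If $n$ is large, then this correction is $O(|k|^{-10})$ in $C^4(\Sigma)$. The lemma is proved.
\end{proof}

\begin{proof}[Proof of Proposition \ref{supply}]
Fix the sign in Lemma \ref{ode}.

\textbf{Step 1.} (The family.) Let $0\le\chi\in C_c^\infty(\R\setminus\{0\})$ be even with $\int\chi=1$. For large $K$ put
$$
c_k=\frac{\chi(k/K)}{\sum_{l\in\Lambda}\chi(l/K)},\qquad\rho_K(\delta)=\sum_{k\in\Lambda}c_ke^{ik\delta}.
$$
By Poisson's formula, $\rho_K(\delta)=\hat\chi(K\delta)+O(K^{-1})$ in $C^2([-L/2,L/2])$. Given $\ep_1>0$, we choose $\chi$ close to a Gaussian in $L_1$. Then, for large $K$ and $|\delta|\le L/2$,
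\begin{equation}\label{rho}
-\ep_1\le\rho_K\le1,\qquad1-\rho_K(\delta)\ge c(K|\delta|\wedge1)^2,\qquad\sup_{|\delta|\ge K^{-1/2}}|\rho_K|\to0 .
\end{equation}
Our family consists of the pairs of Lemma \ref{wkb} for the three real components of $h$, with weights $c_k$, $k\in\Lambda$. It also contains the pairs for finitely many complex profiles $\tilde h$ vanishing near $0$, with weights $c_k/k$, $k>0$. These extra profiles serve to adjust $\Phi$. They will not depend on $K$ or $\chi$. We denote the objects attached to this family by $G_K,\Phi_K,J_K,\Delta_K$.

Let $\delta\in[-L/2,L/2]$ equal $\log(x/x')$ modulo $L$. We extend functions of $s$ by zero to $\{x\le0\}$, where we put $s=-\infty$. By Lemma \ref{wkb},
\begin{equation}\label{GK}
G_K=g(s)\cdot h(s')\rho_K(\delta)+K^{-1}Y_K(s,s',\delta)+G_K^{\rm rem},
\end{equation}
where $\|G_K^{\rm rem}\|_{C^4(\Sigma\times\Sigma)}=O(K^{-1})$ and
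\begin{equation}\label{YK}
|\partial_s^{i}\partial_{s'}^{i'}\partial_\delta^{l}Y_K|\le NK^l(1+|s|+|s'|)^Ne^{\kappa(s+s')},\qquad i+i'+l\le4 .
\end{equation}

\textbf{Step 2.} (The extra profiles.) One pair contributes $(ikg_k-Dg_k)\cdot h_k+O(|k|^{-1})$ to $x\partial_x\Phi=-D\Phi$. For a real profile the term of order $k$ vanishes. Hence
$$
-D\Phi_K=\Upsilon-\tfrac12\sum\Im\big(\tilde g\,\overline{\tilde h}\big)+O(K^{-1}),\qquad\tilde g=-\partial^\alpha\tilde h,
$$
where $\Upsilon$ is smooth and depends only on $h$. Near $s=0$ the linear law in Lemma \ref{wkb} gives $\Upsilon=-D(\sum a_lh_l^2/2)=-D\varphi$. For $s\ll0$, both $\Upsilon$ and $D\varphi$ are affine functions of $s$ multiplied by $e^{2\kappa s}$.

The finite sums $-\frac12\sum\Im(\tilde g\overline{\tilde h})$ form a real vector space, since conjugating $\tilde h$ changes the sign. We have $\Im z^\alpha\ne0$. So, using profiles equal to $e^{zs}$ or $(s\pm1)e^{zs}$ for $s\ll0$, we find an element of this space which equals $-D\varphi-\Upsilon$ for $s\ll0$. The difference belongs to $C_c^\infty((-\infty,0))$, and it can be written as $n_1^2-n_2^2$ with real $n_1,n_2\in C_c^\infty((-\infty,0))$. If $\tilde h=\omega^{-\beta}n_l(s)e^{i\omega s}$, then
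$$
\Im\big(\tilde g\,\overline{\tilde h}\big)\to-\sin(\pi\beta)\,n_l^2\quad\text{in }C_c^\infty((-\infty,0))\quad\text{as }\omega\to\infty .
$$
Thus we can arrange that $\Phi_K\to\varphi+\varpi$, where $\varpi$ is arbitrarily small in $C^2$, $\varpi=0$ for $s\ll0$, and $\varpi'$ is supported in a fixed compact subset of $(-\infty,0)$.

Replacing $\varphi$ by $\varphi+\varpi$ adds $\varpi(s)-\varpi(s')-D\varpi(s')\fp$ to $\Delta_0$. This is $o(1)(|s-s'|^2\wedge1)$, and it vanishes if $s,s'\ll0$. So Lemma \ref{ode} remains true for $\varphi+\varpi$, with $b\le2E/3$ in (ii). We rename this function $\varphi$. Then
\begin{equation}\label{PhiK}
\|\Phi_K-\varphi\|_{C^2(\Sigma)}+\sup|J_K-j|=O(K^{-1}),
\end{equation}
and the $J_K$ have a common compact support. Since $\varphi\asymp E\asymp e^{2\kappa s}$, we can fix $\ep_1$ such that
\begin{equation}\label{eps1}
\ep_1|g(s)||h(s')|\le\tfrac1{12}\big(E(s')+\varphi(s)\big).
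\end{equation}

\textbf{Step 3.} Put $\Sigma_S=\{x>0,\ s\ge-S\}$ and $\Delta^*_K=\Delta_K-\zeta(\xi')\fq(\eta-\eta')$. We show that for every $S$ there is $c(S)>0$ such that, for large $K$,
\begin{equation}\label{core}
\Delta_K^*\ge c(S)d^2\qquad\text{if $P$ or $P'$ lies in }\Sigma_S .
\end{equation}

First let $d\le d_1$, where $d_1$ is small. As coordinates of $P$ we use $\delta$ and $\tilde s=se^{\delta/\beta}$. Then $\eta-\eta'=\beta\log(\tilde s/s')$ modulo $L$. Write
$$
\Delta_K^*=(1-\rho_K(\delta))\,g(s)\cdot h(s')+Q_K(\tilde s,\delta),\qquad\mu=K|\delta|\wedge1 .
$$
The function $Q_K$ vanishes to second order at $(\tilde s,\delta)=(s',0)$. By \eqref{GK}, \eqref{YK} and \eqref{PhiK},
\begin{gather*}
Q_K(\tilde s,0)=\Delta_0(\tilde s,s')+O(K^{-1})|\tilde s-s'|^2,\\
|\partial_\delta Q_K|+|\partial_{\tilde s}\partial_\delta Q_K|\le N,\qquad|\partial_\delta^2Q_K|\le NK .
\end{gather*}
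Therefore $|\partial_\delta Q_K|\le N(|\tilde s-s'|+\mu)$, and by \eqref{rho},
\begin{equation}\label{local}
\Delta_K^*\ge c\mu^2g(s)\cdot h(s')+Q_K(\tilde s,0)-N|\delta|\big(|\tilde s-s'|+\mu\big).
\end{equation}
Here $g(s)\cdot h(s')\ge c$, $Q_K(\tilde s,0)\ge c|\tilde s-s'|^2$ by Lemma \ref{ode}(iii), and $|\delta|\le(Nd_1+K^{-1})\mu$. This proves \eqref{core} for small $d_1$ and large $K$.

Next let $d\ge d_1$. Uniformly as $K\to\infty$,
$$
\Delta_K^*=E(s')+\varphi(s)-\rho_K(\delta)\,g(s)\cdot h(s')-b(\eta-\eta',s')+o(1),
$$
where $b$ means $\zeta(\xi')\fq\le0$ if $x'\le0$. Suppose that $\rho_K\le0$, or $|\delta|\ge K^{-1/2}$, or $\min(x,x')\le0$. Then \eqref{rho} and \eqref{eps1} give $\Delta_K^*\ge\frac14(E(s')+\varphi(s))-o(1)\ge c$. In the remaining case we have $\rho_K\in[0,1]$, $|s-s'|\ge c$, and
$$
\Delta_K^*=\rho_K\Delta_0(s,s')+(1-\rho_K)\big(E(s')+\varphi(s)-b\big)+o(1)\ge c .
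$$
Thus \eqref{core} holds.

\textbf{Step 4.} We show that, for large $S$,
\begin{equation}\label{tail}
\Delta_K^*\ge-\big(\ep(S)+O(K^{-1})\big)d^2\qquad\text{if }P,P'\notin\Sigma_S,
\end{equation}
where $\ep(S)\to0$ as $S\to\infty$. Here $\zeta(\xi')\le0$, so it is enough to estimate $\Delta_K$. By \eqref{taylor}, $G_K^{\rm rem}$ contributes $O(K^{-1})d^2$, and we drop it. Let $s_*=\max(s,s')$. If $s_*=-\infty$, then nothing remains, so let $s_*>-\infty$.

Suppose first that $|\delta|+|\tilde s-s'|\le|s'|^{-2}$. Then $g(s)\cdot h(s')\ge ce^{2\kappa s'}$. The proof of \eqref{local} applies with $N|s'|^Ne^{2\kappa s'}$ in place of $N$, and $Q_K(\tilde s,0)\ge-N|s'|^Ne^{2\kappa s'}|\tilde s-s'|^2$. Absorbing the term with $|\delta|\mu$ by Young's inequality, we get
$$
\Delta_K^*\ge-N|s'|^Ne^{2\kappa s'}\big(\delta^2+|\tilde s-s'|^2\big)\ge-N|s'|^Ne^{2\kappa s'}d^2 .
$$
In all other cases $d\ge c|s_*|^{-N}$, while each term of $\Delta_K$ is bounded by $N|s_*|^Ne^{\kappa s_*}$. This proves \eqref{tail}.

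\textbf{Step 5.} Add the family of Lemma \ref{embed} with a small weight $\mu_0$. Its contribution to $\Delta$ is at least $-N\mu_0d^2$. If $P,P'\notin\Sigma_1=\{\xi\ge1\}$, then by \eqref{split} this contribution is nonnegative. If $P,P'\notin\Sigma_S$ and $S$ is large, then it is at least $c\mu_0d^2$.

Choose $\mu_0$ so small that $N\mu_0\le c(1)/2$ and that $\int J$ changes by less than $\frac12|\int j\,d\xi|$. Then choose $S$ with $\ep(S)\le c\mu_0/2$, and finally choose $K$ large. By \eqref{core} and \eqref{tail}, the resulting family satisfies \eqref{relaxed}. By \eqref{PhiK}, $\pm\int J>0$. The proposition is proved.
\end{proof}

\section{Proof of Theorem \ref{thm}}

We need a linear estimate for systems. In the scalar case it is contained in \cite{DL}.

\begin{lemma}\label{Lp}
Let $1<p<\infty$, and let $a$ be a uniformly continuous symmetric matrix function on $[0,T]\times\R$ with $\nu I\le a\le\nu^{-1}I$. Suppose that $y,y_x,F,H\in L_p((-\infty,T)\times\R)$ vanish for $t<0$, and $\partial_t^\alpha y=(ay_x+H)_x+F$ in the sense of distributions. Then
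$$
\|y\|_{L_p}+\|y_x\|_{L_p}\le N\big(\|H\|_{L_p}+\|F\|_{L_p}\big),
$$
where $N$ depends only on $\alpha,p,m,\nu,T$ and the modulus of continuity of $a$.
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ be the $L_p$ norm of the product with $e^{-\mu t}$, $\mu>0$. If $a$ is constant, we diagonalize it. The Marcinkiewicz multiplier theorem and scaling give
$$
\mu^\beta\|y\|+\|y_x\|\le N\big(\|H\|+\mu^{-\beta}\|F\|\big).
$$
If $a=a(x)$, we use a fine partition of unity in $x$ and absorb the commutators by taking $\mu$ large. In general, take a fine partition $\{t_l\}$ of $[0,T]$. On $(0,t_{l+1})$, freeze the coefficient at $t_l$ and add $(a-a(t_l,\cdot))y_x$ to $H$. Its part on $(t_l,t_{l+1})$ is absorbed, and its part on $(0,t_l)$ is bounded by induction. The lemma is proved.
\end{proof}

Uniqueness follows by applying Lemma \ref{Lp}, with $p=2$, to the difference of two smooth solutions.

\medskip\noindent\textbf{Proof of (i).}
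Take the two families of Proposition \ref{supply}, and choose $\Xi$ so that $\zeta$ and both functions $J$ are supported in $(-\Xi,\Xi)$. Join the families with weights $\mu$ and $1-\mu$. Inequality \eqref{relaxed} is preserved, and $\int J\in I_0$ for a suitable $\mu\in(0,1)$. Propositions \ref{transport} and \ref{extension} now give $W\in\cW(m,\nu)$ and $U\in C^\infty(\Omega;\R^m)$ such that
$$
\partial_t^\alpha U=\big(\nabla W(U_x)\big)_x\ \text{ in }\Omega,\qquad U\circ\Theta_L=e^LU,
$$
and $U_x$ is an embedding of $\Sigma$.

Let $\chi_1(t)$ be smooth, equal to $0$ for $t\le-2/3$ and to $1$ for $t\ge-1/3$. Let $\chi_2\in C_c^\infty(\R)$ equal $1$ near $0$. Put $\tilde u=\chi_1(t)\chi_2(x)U$ and $\tilde f=\partial_t^\alpha\tilde u-(\nabla W(\tilde u_x))_x$. Then $\tilde f$ is smooth on $\Omega$, has bounded support in $x$, and vanishes for $t\le-2/3$. Near the origin,
$$
\tilde f(t,x)=-\frac1{\Gamma(2-\alpha)}\int_{-\infty}^{-1/3}(t-\tau)^{1-\alpha}\,\partial_\tau^2\big((1-\chi_1)U\big)(\tau,x)\,d\tau,
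$$
which is smooth up to $(0,0)$. So $\tilde f(t-1,x)$ extends to a function $f\in C_c^\infty((0,\infty)\times\R)$, and $u(t,x)=\tilde u(t-1,x)$ is a smooth solution of \eqref{main} on $[0,1)$.

The map $U_x$ is bounded, nonconstant and invariant under $\Theta_L$, so it has no limit at the origin. Moreover $|U_{xx}|\le N|t|^{-\beta}$. Since $U_x$ is an immersion, $|U_{xx}|\ge c|t|^{-\beta}$ for $|x|\le|t|^\beta$. This gives \eqref{rate}, and also $\|u_{xx}(t,\cdot)\|_{L_p}\ge c(1-t)^{-\beta(1-1/p)}$ near $t=1$. The last function is not in $L_q((0,1))$ if $\frac2{\alpha q}+\frac1p\le1$.

\medskip\noindent\textbf{Proof of (ii).}
We may assume $W(0)=0$ and $\nabla W(0)=0$.

\textbf{Step 1.} Replace $\R$ by the lattice $\varrho\mathbb Z$, $\varrho\le1$, with difference quotients $\partial^\pm$. Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ be the discrete $L_2$ norm and Hermitian product. The system
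$$
\partial_t^\alpha u=\partial^-w+f,\qquad w=\nabla W(v),\quad v=\partial^+u,
$$
has a Lipschitz nonlinearity, so it has a global solution vanishing for $t\le0$. Since $I^{\alpha-1}$ is a positive operator, $\int_0^t\langle\partial_t^\alpha u,u_t\rangle\ge0$. Hence $\frac\nu2\|v(t)\|^2\le\int_0^t\langle f,u_t\rangle$. Thus $v$ is bounded in time, and $u,u_t$ grow at most polynomially.

Let a hat denote the Laplace transform at $\lambda=1+i\tau$, and put $[y]_\gamma^2=\int|\lambda|^\gamma\|\hat y\|^2d\tau$. The constants below do not depend on $\varrho$. The equation gives
\begin{equation}\label{laplace}
\lambda^\alpha\|\hat u\|^2+\langle\hat w,\hat v\rangle=\langle\hat f,\hat u\rangle .
\end{equation}
Multiply by $\bar\lambda$, take real parts and integrate. We have $\Re(\lambda^\alpha\bar\lambda)\ge c|\lambda|^{\alpha+1}$ and $\int e^{-2t}w\cdot v_t\,dt=2\int e^{-2t}W(v)\,dt$. Therefore
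$$
[u]_{\alpha+1}+[v]_0+[w]_0\le N .
$$

\textbf{Step 2.} Let $\theta=1+\beta+\ep$. If $\ep$ is small, then $\theta\in[\frac32,\frac74]$. For this order,
$$
\partial^\theta y(t)=\frac1{\Gamma(-\theta)}\int_0^\infty\big(y(t-s)-y(t)+sy'(t)\big)\frac{ds}{s^{1+\theta}},\qquad\Gamma(-\theta)>0 .
$$
Hence $\nabla V(w)\cdot\partial^\theta w\le\partial^\theta V(w)$ for convex $V$ and smooth $w$. We take $V=W^*-\nu|\cdot|^2/2$, where $W^*$ is the Legendre transform, so that $\nabla V(w)=v-\nu w$. Integrating against $e^{-2t}$, after mollifying $w$ in $t$, we get
$$
\Re\int\lambda^\theta\langle\hat w,\hat v-\nu\hat w\rangle\,d\tau\le N[w]_0^2 .
$$
Now $-\Re\lambda^\theta\ge\frac12|\lambda|^\theta-N$. Since $\frac52\le\alpha+\theta\le3+\frac52\ep$, we also have $\Re\lambda^{\alpha+\theta}\le5\ep|\lambda|^{\alpha+\theta}+N$. Using \eqref{laplace} twice, we obtain
$$
\frac\nu2[w]_\theta^2\le\int\Re\lambda^{\alpha+\theta}\,\|\hat u\|^2d\tau+N\le5\ep[w]_\theta[v]_\theta+N .
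$$
We have $|\lambda|^\theta\asymp\int_0^1|1-e^{-\lambda s}|^2s^{-1-\theta}ds$, and $v$ is a Lipschitz function of $w$. So $[v]_\theta\le N_0\nu^{-1}[w]_\theta$ with an absolute constant $N_0$. If $\ep=\ep(\nu)$ is small, it follows that $[v]_\theta+[w]_\theta\le N$.

\textbf{Step 3.} Extend $w$ to be piecewise linear in $x$, and let $\gamma=\ep/5$. Since $\partial^+\partial^-\hat w=\lambda^\alpha\hat v-\partial^+\hat f$, interpolation gives
$$
\|\hat w\|_{C^\gamma(\R)}\le N|\lambda|^{\beta(1/2+\gamma)}\big(\|\hat w\|+\|\hat v\|+\|\partial^+\hat f\|\big).
$$
By the Cauchy--Schwarz inequality, $\int|\lambda|^\gamma\|\hat w\|_{C^\gamma}\,d\tau\le N$. Hence $w$ is bounded in $C^\gamma([0,T]\times\R)$ for every $T$. Letting $\varrho\to0$ along a subsequence, we obtain a global distributional solution of \eqref{main} such that $u,u_x\in L_2\cap L_\infty$ and $u_x\in C^\gamma$ on each strip $(-\infty,T)\times\R$.

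The difference quotients of $u$ in $t$ and $x$ satisfy linear systems of the form in Lemma \ref{Lp}. Therefore the first derivatives of $u$ and $u_x$ belong to $L_p$ for all $p\in[2,\infty)$. Differentiating the system and repeating this argument, we find by induction that the same is true for derivatives of all orders. The theorem is proved.\qed

\end{document}
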